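# The permutation bound is not the feedback capacity of the broadcast erasure channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2010, the best general outer bound for the $K$-user broadcast erasure channel with feedback has been the permutation bound. It is the capacity region for $K\le3$, and its tightness for $K\ge4$ was open. We prove a new outer bound, valid for all codes, and deduce that the permutation bound is not tight for any $K\ge4$, even with independent erasures. For a family of four-user channels we determine the gap exactly to first order. We also prove that, with independent erasures, the permutation bound is always within a factor $5/2$ of capacity. Finally, the new converse shows that the standard degrees-of-freedom bound for the MIMO broadcast channel with delayed channel knowledge is not tight.

## 1. Problem and results

### Model

A transmitter has independent uniform messages $W_1,\dots,W_K$, one for each user. In slot $t$ it sends a symbol $X_t=X_t(W_1,\dots,W_K,Z^{t-1})$ from an alphabet of size $q$. The sets $Z_t\subseteq[K]$ are i.i.d. and independent of the messages. User $k$ observes $Y_{k,t}=X_t$ if $k\in Z_t$, and an erasure otherwise. It decodes $W_k$ from $(Y_k^n,Z^n)$. Our converse therefore also covers decoders that do not know $Z^n$.

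Put $p_A=\Pr(Z_t\cap A\ne\emptyset)$, abbreviated $p_1$, $p_{12}$ and so on, and assume every $p_k>0$. Erasures are *independent* if the events $\{k\in Z_t\}$ are independent. Rates and entropies are in $q$-ary units.

The capacity region $\mathcal C$ is the closure of the set of rate vectors achievable with vanishing error probability. We describe it by the delivery time
$$T(R)=\inf\{\tau>0: R/\tau\in\mathcal C\}.$$

For a set $A$ and a list $\sigma$ of distinct users outside $A$, define the *chain sum*
$$\ell(\sigma\mid A)=\sum_j\frac{R_{\sigma_j}}{p_{A\cup\{\sigma_1,\dots,\sigma_j\}}},\qquad \ell(\sigma)=\ell(\sigma\mid\emptyset).$$

### Best previous results

Georgiadis and Tassiulas [2] found $\mathcal C$ for $K=2$. Wang [3], and independently Gatzianas, Georgiadis and Tassiulas [4], proved the *permutation bound*
$$T(R)\ \ge\ L(R):=\max_{\pi}\ \ell(\pi),\tag{1}$$
where $\pi$ ranges over all orderings of $[K]$. For large fields they proved equality in three cases:

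- $K\le3$;
- symmetric channels;
- independent erasures with one-sidedly fair rates, meaning that $p_1\le\dots\le p_K$ and $R_k(1-p_k)$ is nonincreasing in $k$.

Wang also reported extensive numerical experiments in which his inner bound met (1). Later work extends this bound to other settings, such as side information [5] and caching [6]. To my knowledge, no stronger converse was known for the original problem. Nor was an approximation factor independent of $K$ known for arbitrary rates and independent erasures.

### New results

**Theorem 1 (outer bound).** Consider any channel with $K\ge3$ and any $q\ge2$. Let $\sigma$ be a list beginning with user 3, and let $\sigma'$ be a list avoiding users 1 and 2. For $0<\theta\le1$ put
$$a=\frac{\theta p_3}{\theta+p_3},\qquad b=\theta+p_{12}+\frac{\theta^2}{\theta+p_3}.$$
Then
$$(2\theta+p_1+p_2)\,T(R)\ \ge\ \sum_{i=1}^2(\theta+p_i)\frac{R_i}{p_i}+a\,\ell(\sigma)+b\,\ell(\sigma'\mid\{1,2\}).\tag{2}$$

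**Theorem 2 (the permutation bound is not tight).** Fix $0<p_3<p_4<1$. Take four users with independent erasures and $p_1=p_2=\varepsilon$. There are explicit rate vectors $R=R(\varepsilon)$ such that, for every $q\ge 2$, as $\varepsilon\to0$,
$$T(R)-L(R)\ \ge\ \frac{p_4-p_3}{2p_{34}}\,\varepsilon-O(\varepsilon^{3/2}).$$
If $q\ge5$ is a prime power, then also
$$T(R)-L(R)\ \le\ \frac{p_4-p_3}{2p_{34}}\,\varepsilon+O(\varepsilon^{2}).$$

Adding users of rate zero leaves $L(R)$ unchanged and keeps (2) valid. So, over large fields, **the permutation bound is the capacity region of every $K$-user channel if and only if $K\le3$.**

**Theorem 3 (constant factor).** For any $K$, any independent erasure probabilities, any rates, and any prime power $q>K$,
$$L(R)\le T(R)\le\tfrac52L(R).$$

Theorem 4 in Section 6 is the MIMO counterpart of Theorem 1, with an explicit counterexample.

### Origin of the ideas

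The starting point is the work of Parrinello, Bazco-Nogueras and Elia [1] on shared-cache coded caching. They treat a heterogeneous network by combining chain bounds with unequal weights that depend on the network. They also show that product-form loads have a consistent order of "leaders", so that a sum of maxima collapses to one chain.

Theorem 3 uses both devices directly. No average of complete chains can exceed $L(R)$, so Theorem 1 instead puts channel-dependent weights on *partial* chains. To join them, we apply the copy construction of Zhang and Yeung [7] once in every slot. The result is an auxiliary receiver, in the spirit of Gohari and Nair [8], that observes resampled channel inputs.

## 2. Proof of Theorem 1

By homogeneity and closure, it suffices to prove (2) with $T(R)$ replaced by 1 for an achievable $R$. Take codes of length $n$ with vanishing error probability. Write $V_A^t=(W_A,Y_A^t)$.

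### The observer

Let $U_t$ be uniform on $[0,1]$ and let $\omega_t$ be Bernoulli$(\theta)$. These variables are mutually independent and independent of the messages and the channel.

Using $U_t$ as a random seed, draw $\tilde X_t$ from the conditional law of $X_t$ given $(V_{12}^{t-1},Z^{t-1})$. Set $Q_t=\tilde X_t$ if $\omega_t=1$, and let $Q_t$ be an erasure otherwise. The observer has no effect on the code.

**All entropies in this section are conditioned on $S=(Z^n,\omega^n)$.** We use two facts.

**(F1)** Let $G$ consist of some messages and some outputs, including those of the observer, from slots before $t$. Then
$$H(Y_{A,t}\mid G)=p_AH(X_t\mid G),\qquad H(Q_t\mid G)=\theta H(\tilde X_t\mid G).$$
This holds because $(Z_s,\omega_s)_{s\ge t}$ is independent of $(G,X_t,\tilde X_t,Z^{t-1},\omega^{t-1})$.

**(F2)** The tuples $(X_t,V_{12}^{t-1},Q^{t-1},S)$ and $(\tilde X_t,V_{12}^{t-1},Q^{t-1},S)$ have the same law.

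To see this, condition on $(V_{12}^{t-1},Z^{t-1})$. Then $X_t$ and $\tilde X_t$ have the same law by construction. The pair $(Q^{t-1},S)$ becomes a function of $(U^{t-1},\omega^n,Z_t,\dots,Z_n)$, which is conditionally independent of each of them.

### Chain estimates

Put
$$h_A=\frac1n\sum_tH(X_t\mid V_A^{t-1})\in[0,1].$$
By (F1), $H(Y_A^n\mid W_A)=np_Ah_A$. Let $B=A\cup\{k\}$ with $k\notin A$. Fano's inequality, (F1), and the fact that conditioning reduces entropy give
$$nR_k-o(n)\le H(Y_B^n\mid W_A)-H(Y_B^n\mid W_B)\le np_B(h_A-h_B).\tag{3}$$
Telescoping (3) gives (1). It also gives, up to $o(1)$ terms,
$$h_i\le1-\frac{R_i}{p_i},\qquad h_{12}\ge\ell(\sigma'\mid\{1,2\}),\qquad \frac{H(Y_3^n)}n\ge R_3+p_3h_3\ge p_3\,\ell(\sigma).\tag{4}$$

### Joining the chains

Put $g=\frac1n\sum_tH(X_t\mid Q^{t-1})$. The chain rule, (F1) and (F2) give, for $i=1,2$,
$$H(Q^n)=n\theta g,\tag{5}$$
$$H(Y_i^n,Q^n\mid W_i)\le\sum_t\big[H(Y_{i,t}\mid V_i^{t-1})+H(Q_t\mid V_i^{t-1})\big]=n(p_i+\theta)h_i,\tag{6}$$
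$$H(Y_3^n,Q^n)\le\sum_t\big[H(Y_{3,t}\mid Q^{t-1})+H(Q_t\mid Q^{t-1})\big]=n(p_3+\theta)g.\tag{7}$$

Given $(V_{12}^n,S)$, with or without $Y_3^n$, the seeds $U_t$ are still independent and uniform. The $\tilde X_t$ are therefore conditionally independent, each with its defining law. Hence
$$H(Q^n\mid V_{12}^n)=H(Q^n\mid V_{12}^n,Y_3^n)=n\theta h_{12}.\tag{8}$$

Submodularity of entropy gives
$$H(V_1^n,Q^n)+H(V_2^n,Q^n)\ge H(V_{12}^n,Q^n)+H(Q^n).$$
Cancel $H(W_1)+H(W_2)=H(W_1,W_2)$ and apply (5), (6) and (8):
$$(p_1+\theta)h_1+(p_2+\theta)h_2\ \ge\ (p_{12}+\theta)h_{12}+\theta g.\tag{9}$$

Next, $H(Y_3^n,Q^n)\ge H(Y_3^n)+H(Q^n\mid V_{12}^n,Y_3^n)$. By (7) and (8),
$$(p_3+\theta)g\ \ge\ \tfrac1nH(Y_3^n)+\theta h_{12}.\tag{10}$$

Substituting (10) into (9) yields
$$(p_1+\theta)h_1+(p_2+\theta)h_2\ \ge\ a\,\frac{H(Y_3^n)}{np_3}+b\,h_{12}.$$
Insert (4) and let $n\to\infty$. This proves (2). ∎

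## 3. A coding lemma

The following scheme is a form of the packet-evolution and token schemes of [3, 4]. We prove the version we need.

Order the subsets $J\subseteq[K]$ by $\sum_{j\in J}2^j$. A *rule* is a map $\varphi$ from subsets to subsets such that $\varphi(\emptyset)=\emptyset$ and, for all $D$ and $Z$:

- $\varphi(D\cup Z)\subseteq\varphi(D)\cup Z$;
- $\varphi(D\cup Z)$ does not precede $\varphi(D)$.

In particular $\varphi(D)\subseteq D$. The identity is a rule, and so is $D\mapsto D\cap U$ for any fixed set $U$. Write $D_m=Z_1\cup\dots\cup Z_m$, with $D_0=\emptyset$.

**Lemma.** Let $q>K$ be a prime power. Split each rate among rules as $R_k=\sum_\varphi R_{k,\varphi}$, with $R_{k,\varphi}\ge0$. Define the *load* of user $k$ on a set $J\ni k$ by
$$x_k(J)=\sum_\varphi R_{k,\varphi}\sum_{m\ge0}\Pr\big(k\notin D_m,\ \varphi(D_m)\cup\{k\}=J\big).$$
Then
$$T(R)\le\sum_{J\neq\emptyset}\ \max_{k\in J}x_k(J).$$

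*Proof.* Give user $k$ a message of $nR_k+O(1)$ symbols in $\mathbb F_q$. Regard transmitted symbols as linear forms in all the message symbols. Let $\mathcal Y_k$ be the span of the forms that user $k$ has received. Let $\mathcal V_k$ be the span of $\mathcal Y_k$ and the message symbols of user $k$.

Each message symbol of user $k$ starts a *token* owned by $k$. A token carries a form (initially that symbol), a history $D$ (initially empty), and a fixed rule $\varphi$. Rule $\varphi$ is assigned to $nR_{k,\varphi}+O(1)$ of these tokens. The token's *phase* is $\varphi(D)\cup\{k\}$. We maintain two invariants:

1. The forms of the tokens of $k$ span $\mathcal V_k$ modulo $\mathcal Y_k$.
2. The form of a token in phase $J$ lies in $\mathcal V_j$ for every $j\in J$.

*Transmission.* Process the phases in increasing order. While phase $J$ contains tokens, pick one from each user that has one there. Call their forms $f_k$, for $k\in J'\subseteq J$, and send $X=\sum_{k\in J'}c_kf_k$.

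The coefficients are chosen as follows. For $j\ne k$ in $J'$, the invariants let us expand $f_j$, modulo $\mathcal Y_k$, in the token forms of user $k$. Fix such an expansion, and let $\gamma_{kj}$ be the coefficient of the picked token. Since $q>K$, a union of at most $K$ hyperplanes cannot cover $\mathbb F_q^{J'}$. So we can choose $c$ with
$$c_k+\sum_{j\ne k}\gamma_{kj}c_j\ne0\quad\text{for all }k\in J'.$$
Replacing $f_k$ by $X$ then preserves invariant 1.

*Update.* Suppose the set $Z$ receives $X$. Each picked token takes the form $X$ and the history $D\cup Z$. It is deleted if its owner is in $Z$. For $j\in Z$, the form $X$ joins both $\mathcal Y_j$ and $\mathcal V_j$, so invariant 1 persists. Invariant 2 persists because each new phase lies in $J\cup Z$.

No token moves to an earlier phase. After the last phase no tokens remain, so $\mathcal V_k=\mathcal Y_k$ for all $k$. All coefficients are determined by the erasure pattern, so every user can decode.

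*Duration.* Distinct tokens of one user are picked in distinct slots, and each $Z_t$ is independent of the past. Their histories are therefore independent copies of $(D_m)$, stopped when they first contain the owner. By the law of large numbers, user $k$ is active for $nx_k(J)+o(n)$ slots of phase $J$, with probability tending to one. No token enters a phase from elsewhere once that phase has begun. The length of the phase is thus the maximum of these counts. ∎

## 4. Proof of Theorem 2

Implied constants depend only on $p_3$ and $p_4$. Call users 1 and 2 *weak*, and users 3 and 4 *strong*. Put $\delta_k=1-p_k$, $p=p_{34}=1-\delta_3\delta_4$, and
$$u=\frac{\delta_4p_3^2}{p^2},\qquad v=\frac{\delta_3p_4^2}{p^2},\qquad \Delta=v-u=\frac{p_4-p_3}{p}.$$
Then $0<u<v<1$.

### The rates

For $k=3,4$ let $r_k=p_k^2/\delta_k$. Both satisfy $r_k(1/p_k-1/p)=p_3p_4/p$, so
$$F:=\frac{r_3}{p_3}+\frac{r_4}{p}=\frac{r_4}{p_4}+\frac{r_3}{p}.$$
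Define $R$ by
$$R_1=R_2=(1+v)\varepsilon^2,\qquad \frac{R_3}{p_3}+\frac{R_4}{p}=F,\qquad \frac{R_4}{p_4}+\frac{R_3}{p}=F-\Delta\varepsilon.\tag{11}$$
The system is nonsingular because $p^2>p_3p_4$. Thus $R_k=r_k+O(\varepsilon)$ for $k=3,4$, and these rates are positive for small $\varepsilon$. Up to $O(\varepsilon)$,
$$\frac{R_3\delta_3}{p_3^2}=\frac{R_4\delta_4}{p_4^2}=1,\qquad \frac{R_3\delta_3\delta_4}{p^2}=u,\qquad \frac{R_4\delta_3\delta_4}{p^2}=v.\tag{12}$$

### Step 1: $L(R)=F+O(\varepsilon^2)$

A weak user placed after a strong user contributes $O(\varepsilon^2)$ to a chain sum. Moving it to the end does not decrease any other term. So it suffices to consider orders with $j\in\{0,1,2\}$ weak users first and the other weak users last.

The initial weak users contribute $0$, $(1+v)\varepsilon$, or $\frac32(1+v)\varepsilon+O(\varepsilon^2)$. They multiply the erasure probabilities in the later denominators by $(1-\varepsilon)^j$. By (12), this lowers the strong users' total by $j(1+v)\varepsilon$ in the order $(3,4)$, and by $j(1+u)\varepsilon$ in the order $(4,3)$, up to $O(\varepsilon^2)$.

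Each chain sum is therefore $F+c\varepsilon+O(\varepsilon^2)$, with $c$ as follows.

| Strong order | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| $(3,4)$ | $0$ | $0$ | $-\frac{1+v}2$ |
| $(4,3)$ | $-\Delta$ | $0$ | $\frac{1+v}2-(1+u)$ |

Since $v<1$, the largest entry is 0.

### Step 2: $T(R)\ge F+\Delta\varepsilon/2-O(\varepsilon^{3/2})$

Apply Theorem 1 with $\theta=\sqrt\varepsilon$, $\sigma=(3,4)$ and $\sigma'=(4,3)$. By (11) and the expansion in Step 1,
$$\ell(\sigma)=F,\qquad \ell(\sigma'\mid\{1,2\})=F-(\Delta+2+2u)\varepsilon+O(\varepsilon^2).$$
Also $a+b=2\theta+2\varepsilon-\varepsilon^2$ and $b=\theta+O(\varepsilon)$. Hence (2) gives
$$2(\theta+\varepsilon)\big(T(R)-F\big)\ \ge\ \theta\varepsilon\big[2(1+v)-(\Delta+2+2u)\big]-O(\varepsilon^2)=\theta\varepsilon\Delta-O(\varepsilon^2).$$
Divide by $2(\theta+\varepsilon)$.

### Step 3: $T(R)\le F+\Delta\varepsilon/2+O(\varepsilon^2)$

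Put $y=1-(u+v)/2$, so that $1-v<y<1-u$. Apply the Lemma with these rules.

- User 4 uses the identity.
- User 3 uses the identity on a fraction $y/(1-u)$ of its rate. On the rest it uses the rule with $\varphi(D)=D$ if $4\notin D$, and $\varphi(D)=\{4\}$ otherwise.
- Weak user $i$ uses $D\mapsto D\cap U$ for $U=\{i,3\}$, $\{i,3,4\}$, $\{i,4\}$ and $\{1,2,4\}$. The respective rates are $u\varepsilon^2$, $y\varepsilon^2$, $\frac{u+v}2\varepsilon^2$ and $\Delta\varepsilon^2$, which sum to $R_i$.

All loads below are computed up to $O(\varepsilon^2)$.

*Strong users.* We have $\Pr(D_m\cap\{1,2\}=\{i\})=m\varepsilon+O(m^2\varepsilon^2)$ and $\Pr(1,2\in D_m)\le m^2\varepsilon^2$. Using $\sum_m mz^m=z/(1-z)^2$ and (12), we get
$$x_3(\{i,3\})=u\varepsilon,\qquad x_3(\{i,3,4\})=\frac{y}{1-u}(1-u)\varepsilon=y\varepsilon,$$
$$x_4(\{i,4\})=v\varepsilon,\qquad x_4(\{i,3,4\})=(1-v)\varepsilon.$$
Their loads on phases containing both weak users are $O(\varepsilon^2)$.

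Strong user $k$ has total load $R_k/p$ on the phases that omit the other strong user. It has total load $w_k=R_k/p_k-R_k/p$ on the phases that contain both. By (11), $w_3-w_4=\Delta\varepsilon$. Therefore
$$x_3(\{3,4\})=w_3-2y\varepsilon=w_4-2(1-v)\varepsilon=x_4(\{3,4\}).$$

*Weak users.* A weak user's token is used $1/\varepsilon$ times in expectation. Only $O(1)$ of these uses occur before every strong user in $U$ has entered its history. For $U=\{1,2,4\}$, the expected number of uses before either weak user enters is $1/p_{12}=1/(2\varepsilon)+O(1)$. Hence
$$x_i(\{i,3\})=u\varepsilon,\qquad x_i(\{i,3,4\})=y\varepsilon,$$
$$x_i(\{i,4\})=\tfrac{u+v}2\varepsilon+\tfrac\Delta2\varepsilon=v\varepsilon,\qquad x_i(\{1,2,4\})=\tfrac\Delta2\varepsilon.$$
All their other loads are $O(\varepsilon^2)$.

*Total.* Up to $O(\varepsilon^2)$, user 3 has the largest load in every phase containing it, and these loads sum to $R_3/p_3$. User 4 has the largest load in $\{4\}$, $\{1,4\}$ and $\{2,4\}$, with sum $R_4/p$. Phase $\{1,2,4\}$ costs $\Delta\varepsilon/2$, and the remaining phases cost $O(\varepsilon^2)$. The total is $F+\Delta\varepsilon/2+O(\varepsilon^2)$.

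The three steps prove the theorem. ∎

### A numerical instance

Take independent erasures with
$$(p_k)=(0.001,\ 0.001,\ 0.2,\ 0.5),\qquad R=(1.55\cdot10^{-6},\ 1.55\cdot10^{-6},\ 0.05015,\ 0.5).$$
Up to exchanging users 1 and 2 there are twelve orders. The largest chain sum is $L(R)=\ell(3,4,1,2)\approx1.084088$. Also $\ell(4,3\mid\{1,2\})\approx1.081477$. With these two lists and $\theta=0.02$, inequality (2) gives $T(R)>1.08413$.

The relative gap between the two bounds is about $4\cdot10^{-5}$. Its small size may explain why the failure was not detected numerically.

## 5. Proof of Theorem 3

Use the Lemma with the identity rule. Its bound and $L(R)$ are both continuous in the $p_k$, so we may assume that every $p_k<1$.

Put $\lambda_k=-\ln(1-p_k)$. Write $\lambda(A)$ and $R(A)$ for sums over $A$, and $|R|=R([K])$. Then $p_A=1-e^{-\lambda(A)}$. Define
$$\Phi(c)=\max\{R(A):\lambda(A)\le c\},\qquad I=\int_0^\infty\frac{\Phi(c)}{c^2}\,dc.$$
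The integral is finite because $\Phi$ is bounded and vanishes near 0. For an ordering of the users, let $A_k$ consist of $k$ and its predecessors.

### Upper bound on $T$

The Lemma gives $T(R)\le\sum_{m\ge0}M_m$, where
$$M_m=\sum_{J\ne\emptyset}\ \max_{k\in J}R_k\Pr(D_m=J\setminus\{k\}).$$
Here $M_0=|R|$. For $m\ge1$, independence gives
$$R_k\Pr(D_m=J\setminus\{k\})=\frac{R_k}{e^{m\lambda_k}-1}\,\Pr(D_m=J).$$

We now use the leader argument of [1]. For this $m$, order the users by decreasing $R_k/(e^{m\lambda_k}-1)$. In every $J$, the first member attains the maximum. Grouping the sets $J$ by their first member gives
$$M_m=\sum_kR_k\Pr(D_m\cap A_k=\emptyset)=\sum_kR_ke^{-m\lambda(A_k)}.$$

The users with $\lambda(A_k)\le c$ form a prefix of $\lambda$-weight at most $c$, so their total rate is at most $\Phi(c)$. Writing $e^{-mx}=\int_x^\infty me^{-mc}\,dc$, we obtain
$$M_m\le\int_0^\infty\Phi(c)\,me^{-mc}\,dc.$$
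Since $\sum_{m\ge1}me^{-mc}=(2\sinh(c/2))^{-2}\le c^{-2}$,
$$T(R)\le|R|+I.\tag{13}$$

### Lower bound on $L$

We take a nonuniform average of orderings. The weights come from randomized geometric scaling, a device used for the minimum latency problem by Goemans and Kleinberg [9].

Draw $s\in[1,4]$ with density $1/(s\ln4)$, and put $c_j=s4^j$ for $j\in\mathbb Z$. Let $B_j$ attain $\Phi(c_j)$, with $B_j=[K]$ once $c_j\ge\lambda([K])$. Order the users by the first $j$ for which they lie in $B_j$, breaking ties arbitrarily. Call this ordering $\pi_s$.

Every $k\in B_j$ satisfies $\lambda(A_k)\le\sum_{i\le j}c_i=4c_j/3$. Consequently
$$\sum_k\frac{R_k}{\lambda(A_k)}=\int_0^\infty\frac{R(\{k:\lambda(A_k)\le c\})}{c^2}\,dc\ \ge\ \sum_j\Phi(c_j)\int_{4c_j/3}^{16c_j/3}\frac{dc}{c^2}=\frac9{16}\sum_j\frac{\Phi(c_j)}{c_j}.$$
The expectation of $\sum_j\Phi(c_j)/c_j$ is $I/\ln4$. Moreover,
$$\frac1{1-e^{-x}}=\frac12+\frac12\coth\frac x2\ \ge\ \frac12+\frac1x.$$
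Therefore
$$L(R)\ \ge\ \mathbb E\,\ell(\pi_s)\ \ge\ \frac{|R|}2+\frac{9I}{16\ln4}\ \ge\ \frac25\,(|R|+I).$$
Together with (1) and (13), this proves the theorem. ∎

## 6. The MIMO broadcast channel with delayed channel knowledge

Now let the transmitter have $M$ antennas and user $k$ have $N_k$ antennas. The outputs are $Y_{k,t}=\mathbf H_{k,t}X_t+\xi_{k,t}$, where all channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$ and $\mathbb E\|X_t\|^2\le P$. The transmitter knows the past channel matrices, and the receivers know all of them. A degrees-of-freedom vector $d$ is achievable if it is a limit of achievable rate vectors divided by $\log P$, as $P\to\infty$.

In this section put $p_A=\sum_{k\in A}N_k$. Vaze and Varanasi [11], extending Maddah-Ali and Tse [10], proved an outer bound that reads $L(d)\le1$ when $M\ge\sum_kN_k$. They showed that their bound is tight for two users and for certain three-user channels.

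**Theorem 4.** Let $K=4$, and let $\theta$ be an integer with $\max(N_1,N_2)\le\theta\le\min(N_3,N_4)$. Every achievable $d$ satisfies (2) with $R=d$, with $T(R)$ replaced by 1, and with $\sigma=(3,4,1,2)$ and $\sigma'=(4,3)$. In particular, the Vaze–Varanasi bound is not tight for $(N_k)=(1,1,100,900)$ and $M\ge1002$.

*Proof.* Draw $\tilde X_t$, using a fresh seed, from the conditional law of $X_t$ given $V_{12}^{t-1}$ and the past channel matrices. Let $Q_t$ be the output of an independent $\theta$-antenna channel of the same type with input $\tilde X_t$. Condition throughout on all channel matrices. Fact (F2) holds by the same argument as before.

For outputs, let $H$ now denote differential entropy minus the differential entropy of the corresponding noise. These quantities are finite by the power constraint. They obey the chain rule and submodularity.

Let $G_t$ consist of messages and outputs from before slot $t$. Let $O_t^{(m)}$ be a fresh $m$-antenna observation of $X_t$, and define
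$$e_m(G)=\frac1{mn}\sum_tH(O_t^{(m)}\mid G_t).$$
Then $0\le e_m(G)\le\log(1+P)$, and more conditioning cannot increase $e_m(G)$. The antennas are exchangeable, so their successive conditional entropies are nonincreasing. Hence $e_m(G)$ is nonincreasing in $m$.

Put $h_A=e_{p_A}(V_A)$ for nonempty $A$, $h'=e_\theta(V_{12})$, and $g=e_\theta(Q)$. As before, $H(Y_A^n\mid W_A)=np_Ah_A$. For $B=A\cup\{k\}$, the argument for (3) gives
$$R_k-o(1)\le p_B\big(e_m(V_A)-h_B\big)\qquad\text{for all }1\le m\le p_B.$$
Thus (4) holds with 1 replaced by $\log(1+P)$. Since $\theta\le p_{124}$, we also get $h'\ge\ell(\sigma'\mid\{1,2\})-o(1)$.

The four observer estimates carry over as follows.

- Identity (5) holds by (F2).
- In (6), the sum equals $n(N_ih_i+\theta e_\theta(V_i))$. This is at most $n(N_i+\theta)h_i$ because $\theta\ge N_i$.
- In (7), the sum equals $n(N_3e_{N_3}(Q)+\theta g)$. This is at most $n(N_3+\theta)g$ because $\theta\le N_3$.
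- Identity (8) holds with $h'$ in place of $h_{12}$.

So (9) and (10) hold with each term $\theta h_{12}$ replaced by $\theta h'$. Both $h_{12}$ and $h'$ obey the same chain lower bound. Hence every achievable rate vector satisfies (2) with $\log(1+P)$ in place of $T(R)$. Divide by $\log P$ and let $P\to\infty$.

For the example, take $R=(1.8,\ 1.8,\ 10090,\ 810000)$. The largest of the twelve distinct chain sums is $L(R)=\ell(3,4,1,2)\approx910.904$. Also $\ell(4,3\mid\{1,2\})\approx908.074$.

With $\theta=10$ we have $a=100/11$ and $b=142/11$. The right side of (2), divided by $2\theta+p_1+p_2=22$, exceeds $911.04$. Thus $d=R/911$ satisfies the Vaze–Varanasi bound and is not achievable. ∎

## 7. What remains open

These results settle whether the permutation bound is the capacity region, but they do not determine the whole region for $K\ge4$. For independent erasures and large fields, the supremum of $T/L$ lies in $(1,5/2]$, and its value is open. I do not know whether $T/L$ is bounded independently of $K$ for correlated erasures.
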